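\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boson stars beyond the Buchdahl bound]{Boson stars beyond the Buchdahl bound and their maximal compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Einstein--Klein--Gordon system, boson stars, Buchdahl inequality, Lyapunov--Schmidt reduction.}
\subjclass[2020]{83C20, 35Q75, 35B25.}

\begin{document}

\begin{abstract}
We determine how compact a static, spherically symmetric star made of scalar fields can be. For any number of fields and any nonnegative potential, $2m/r$ is at most a universal constant $x_*\approx 0.929$ on every sphere where the radial pressure is nonnegative. This constant is optimal. It is approached by smooth asymptotically flat solutions with an explicit potential of degree six, which therefore violate Buchdahl's bound $8/9$. If the potential has a negative well, we obtain horizonless solutions with $2M/R$ arbitrarily close to $1$. The solutions are constructed by singular perturbation, and consist of a core surrounded by a thin shell.
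\end{abstract}

\maketitle

\section{Introduction}

Consider the Einstein--Klein--Gordon system
\begin{equation}\label{EKG}
\begin{aligned}
G_{\alpha\beta}&=2\,\mathrm{Re}\langle\partial_\alpha\Phi,\partial_\beta\Phi\rangle
-g_{\alpha\beta}\big(\langle\partial^\iota\Phi,\partial_\iota\Phi\rangle+V(\Phi)\big),\\
\Box_g\Phi&=\partial V/\partial\bar\Phi .
\end{aligned}
\end{equation}
Here $g$ is a Lorentzian metric with Einstein tensor $G$, the field $\Phi$ takes values in $\CC^N$, and $V:\CC^N\to\R$ is a smooth potential. The factor $8\pi$ has been absorbed into $\Phi$ and $V$.

By a \emph{boson star} we mean a smooth solution of \eqref{EKG} on $\R\times\R^3$ whose metric is static and spherically symmetric,
\begin{equation}\label{metric}
g=-e^{2\mu(s)}dt^2+ds^2+r(s)^2g_{S^2},\qquad r'>0,
\end{equation}
where $s\ge0$ is the distance from the centre. As $s\to\infty$ we require that $r\to\infty$, that $\mu$ has a finite limit, and that the Hawking mass
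\[
m=\frac r2\,(1-r'^2)
\]
tends to some $M\in(0,\infty)$. Nothing is assumed about the dependence of $\Phi$ on time or on the angles. We write $\rho$, $p$, $p_T$ for the energy density and the radial and tangential pressures.

Such a star has no sharp surface. For $\eta\in(0,1)$ we let $R_\eta$ be the least radius such that $|m-M|\le\eta M$ on $\{r\ge R_\eta\}$, and we call $2M/R_\eta$ the compactness. The usual choice in numerical work is $\eta=0.01$.

Boson stars were introduced in \cite{Kaup,RB}. Existence was proved in \cite{BW} for one free massive field, and in \cite{CS} for several fields in the nonrelativistic theory. They are a standard model of horizonless objects that could imitate black holes, because \eqref{EKG} has a well-posed Cauchy problem. A basic question, which is the subject of \cite{CMMO}, is how compact they can be.

The reference value is Buchdahl's bound $2M/R\le 8/9$ for perfect fluids with nonincreasing density \cite{Buch}. Andr\'easson \cite{And} extended it to all matter with $p\ge0$ and $p+2p_T\le\rho$, and he showed that thin shells of collisionless matter approach it \cite{AndShell}. For $0\le p,p_T\le\rho$, Karageorgis and Stalker \cite{KS} obtained the sharp constant $0.963$ (to three decimals). None of these theorems covers \eqref{EKG}, where $p$ may be negative and $p+2p_T$ may exceed $\rho$.

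On the other hand, the known solutions stay far from $8/9$. With the solitonic potential of \cite{FLP}, numerical and thin-wall calculations give a maximal compactness of about $0.71$ \cite{BB,CMMO}. The review \cite[Section 3.2]{CP} notes that the anisotropy of scalar fields could in principle defeat Buchdahl's theorem, but that no boson star is known to do so. To our knowledge, no such example has been found since.

We show that such examples exist, and we identify the constant that replaces $8/9$. To define it, consider the planar system
\begin{equation}\label{stiff}
\dot x=y-x,\qquad \dot y=\frac{y\,(2-3x-y)}{1-x},
\end{equation}
which describes a fluid with $p=\rho$. The origin is a saddle. The branch of its unstable manifold that enters $\{y>0\}$ meets the line $3x+y=2$ for the first time at a point $(x_1,y_1)$. We set
\begin{equation}\label{xstar}
x_*=1-\frac13\left(\sqrt{1+y_1}-\sqrt{y_1}\right)^2 .
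\end{equation}
Lemma \ref{core} shows that
\[
8/9<0.92<x_*<0.94 .
\]
Numerically $y_1\approx0.73$ and $x_*\approx0.929$, but these two values are not used in any proof.

Our first result is a universal bound.

\begin{theorem}\label{upper}
Let $N\ge1$ and $V\ge0$ be arbitrary. Every boson star satisfies
\begin{equation}\label{pointwise}
\frac{2m}{r}\le x_*+\frac13\,r^2\max\{-p,0\}
\end{equation}
at every radius. Moreover, for every $\eta\in(0,1)$,
\begin{equation}\label{global}
\Big(1-\frac43\sqrt\eta\Big)\frac{2M}{R_\eta}\le x_* .
\end{equation}
\end{theorem}

For the converse we take $\Phi=(\Phi_1,\Phi_2)\in\CC\times\CC^{2\ell+1}$ and couple two copies of the potential of \cite{FLP}:
\begin{equation}\label{pot}
V=m_0^2\sum_{j=1}^2|\Phi_j|^2\Big(1-\frac{|\Phi_j|^2}{\sigma^2}\Big)^2
+\lambda\,|\Phi_1|^2|\Phi_2|^2-\lambda_0\,|\Phi_1|^2 .
\end{equation}

\begin{theorem}\label{main}
Let $\bar x\in(0,1)$. For every sufficiently large integer $\ell$ there are $m_0,\sigma,\lambda>0$ and $\lambda_0\in[0,m_0^2)$ such that \eqref{EKG}, \eqref{pot} has a boson star with exponentially decaying $\Phi$. These stars have the following properties:
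\begin{enumerate}
\item $2m/r>\bar x$ on some sphere where $p>0$;
\item $\liminf_{\ell\to\infty}2M/R_\eta>\bar x$ for every $\eta\in(0,1)$.
\end{enumerate}
If $\bar x<x_*$, one can take $\lambda_0=0$, so that $V\ge0$.
\end{theorem}

Taking suprema over all $N$, all $V\ge0$ and all boson stars, the two theorems give
\[
\sup\Big\{\frac{2m}{r}:\ p\ge0\Big\}\;=\;x_*\;=\;\lim_{\eta\to0}\ \sup\frac{2M}{R_\eta}.
\]
In particular, scalar fields satisfying the dominant energy condition can violate Buchdahl's bound, but they cannot approach the black hole value $1$. They can approach it as soon as a negative well is allowed. In that case $V$ is still bounded from below, $\Phi=0$ is a nondegenerate local minimum, and the null energy condition holds. Shells with an anti-de Sitter interior were proposed in \cite{DDG,ABGP}, at the level of junction conditions or of a prescribed stress tensor. Here they are smooth solutions of \eqref{EKG}.

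Theorem \ref{upper} is proved by a barrier argument in the phase plane of Bondi \cite{Bondi}, in the manner of \cite{KS}. Both the unstable manifold of \eqref{stiff} and the square of the function $Z$ of Section 2 appear in \cite{KS}, for two different matter models. What joins them here is the inequality $2p_T\le\rho+p$, which holds for scalar fields with $V\ge0$.

The barrier also indicates the extremal configuration. It is a stiff core, cut at its first light ring and held together by the weight of a thin, rapidly counter-rotating shell. To realize it, we let $\Phi_1$ form the core and $\Phi_2$ the shell, using for $\Phi_2$ the ansatz of $\ell$-boson stars \cite{ell}. The shell-like shape of these stars for large $\ell$ was observed numerically, for free fields, in \cite{ext}. The coupling $\lambda$ transmits the pressure of the core to the shell.

The resulting solution has three transition layers on concentric spheres, and we locate them by a Lyapunov--Schmidt reduction (see \cite{AMN} for this method in problems of concentration on spheres). We use the classical variant in which the layers are pinned and the derivatives are matched afterwards, as in \cite{Fife}. The metric depends on the fields in a nonlocal way. Our scaling makes the energy of the layers tend to zero, so that this dependence is governed by a limit problem.

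Section 2 collects the equations and studies the stiff core, and Section 3 contains the proof of Theorem \ref{upper}. In Section 4 we find nondegenerate solutions of the limit problem. Sections 5 and 6 treat the auxiliary and the reduced equations and prove Theorem \ref{main}.

\section{Preliminaries}

A prime on a function of $s$ denotes $d/ds$, and a dot denotes $d/d\log r$. The letter $C$ stands for positive constants whose value is irrelevant.

Put $E_0=e^{-2\mu}|\partial_t\Phi|^2$, $E_1=|\partial_s\Phi|^2$ and $E_2=r^{-2}|\nabla_{S^2}\Phi|^2$. From \eqref{EKG},
\begin{equation}\label{stress}
\begin{gathered}
\rho=E_0+E_1+E_2+V,\qquad p=E_0+E_1-E_2-V,\\
p_T=E_0-E_1-V .
\end{gathered}
\end{equation}
Hence $V\ge0$ implies
\begin{equation}\label{EC}
|p|\le\rho,\qquad 2p_T\le\rho+p .
\end{equation}
For the metric \eqref{metric} and a stress tensor with frame components $\mathrm{diag}(\rho,p,p_T,p_T)$, the Einstein equations are equivalent to
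\begin{align}
2rr''&=1-r'^2-r^2\rho,\label{E1}\\
(r^2e^\mu\mu')'&=\tfrac12\,r^2e^\mu(\rho+p+2p_T),\label{E2}\\
2rr'\mu'&=1-r'^2+r^2p.\label{E3}
\end{align}
The stress tensor is divergence free when $\Phi$ solves its field equation, and this reads
\begin{equation}\label{cons}
p'=-\mu'(\rho+p)+\frac{2r'}{r}(p_T-p).
\end{equation}
Equation \eqref{E3} is a constraint. Indeed, let $H=2rr'\mu'+r'^2-1-r^2p$. If we differentiate $H$ and substitute \eqref{E1}, \eqref{E2} and \eqref{cons}, we get $H'=-(\mu'+r'/r)H$, that is,
\begin{equation}\label{constraint}
(re^\mu H)'=0 .
\end{equation}

Following \cite{Bondi,KS}, we define
\[
x=\frac{2m}{r}=1-r'^2,\qquad y=r^2p,\qquad q=r^2(\rho+p),\qquad
\nu=\dot\mu=\frac{x+y}{2(1-x)} .
\]
Then \eqref{E1} and \eqref{cons} become
\begin{equation}\label{bondi}
\dot x=q-x-y,\qquad \dot y=2r^2p_T-q\nu .
\end{equation}
We also need the function
\begin{equation}\label{Z}
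Z=4r'+2r\mu'=2\sqrt{1-x}\,(2+\nu),\qquad\text{for which}\quad y=Zr'-3r'^2-1 .
\end{equation}
For $Z>\sqrt{12}$, the smaller root of the polynomial $P\mapsto ZP-3P^2-1$ is
\[
P_-(Z)=\frac{2}{Z+\sqrt{Z^2-12}}<\frac1{\sqrt3}.
\]

We shall often solve \eqref{E1}, \eqref{E2} with
\begin{equation}\label{coef}
E_0=a_1(s)e^{-2\mu},\qquad E_1=a_2(s),\qquad E_2=a_3(s)r^{-2},\qquad V=a_4(s),
\end{equation}
where $a_1,a_2,a_3/s^2,a_4$ are given locally bounded measurable functions on $[0,\infty)$. Solutions are of class $C^1$, with locally absolutely continuous derivatives. We call a solution \emph{regular} if $r(0)=\mu(0)=0$ and $r'=1+O(s^2)$, $\mu'=O(s)$ as $s\to0$.

\begin{lemma}\label{ivp}
There is a unique maximal regular solution with $r>0$ for $s>0$. Suppose that $a_k^n\to a_k$ in $L^1_{\rm loc}$, and that $a^n_1,a^n_2,a^n_3/s^2,a^n_4$ are uniformly bounded near $0$. Then the corresponding solutions converge in $C^1$ on every compact interval on which the limit solution exists.
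\end{lemma}

\begin{proof}
Near $0$ the problem is equivalent to
\[
r'=\Big(1-\frac1r\int_0^s r^2r'\rho\Big)^{1/2},\qquad
\mu'=\frac{e^{-\mu}}{r^2}\int_0^s r^2e^\mu(2E_0-V).
\]
The right-hand sides define a contraction on the set of pairs $(r',\mu')\in C([0,s_0])^2$ with $|r'-1|\le1/2$ and $|\mu'|\le1$. Here $s_0$ depends only on the bounds for the coefficients. These bounds also control $r''$ and $\mu''$, so convergence on $[0,s_0]$ follows from the Arzel\`a--Ascoli theorem and uniqueness. For $s\ge s_0$ the system is nonsingular and affine in the $a_k$, and Gronwall's inequality applies.
\end{proof}

The \emph{stiff core} is the regular solution with $a_1=1$ and $a_2=a_3=a_4=0$. It has $\rho=p=p_T=e^{-2\mu}$, so \eqref{cons} holds, and \eqref{E3} follows from \eqref{constraint}. In this case \eqref{bondi} is exactly \eqref{stiff}.

\begin{lemma}\label{core}
The stiff core has a first radius at which $\nu=1$. Up to that radius $r'>0$, $0<x<y$, and $x$ is increasing. The values $(x_1,y_1)$ and $Z_*$ of $(x,y)$ and $Z$ at that radius satisfy
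\[
0.38<x_1<0.46,\qquad x_*=1-P_-(Z_*)^2\in(0.92,\,0.94).
\]
\end{lemma}

\begin{proof}
The condition $\nu<1$ means $3x+y<2$. While it holds, $y>0$ is increasing. Since $x=r^{-1}\int_0^r y\,dr$, we have $0<x<y$. Hence $\dot x>0$ and $x<1/2$, and the solution continues. If $\nu<1$ for all $r$, then $(x,y)$ tends to an equilibrium of \eqref{stiff} with $y>0$, which must be $(1/2,1/2)$.

We compare with the parabolas $Y_k(x)=3x-kx^2$. The function $h=y-Y_k(x)$ satisfies
\begin{gather*}
\dot h=\beta h+\frac{x^2D_k(x)}{1-x},\qquad
\beta=\frac{2-3x-y-Y_k}{1-x}-\frac{dY_k}{dx},\\
D_k(x)=5k-12-2k(k-1)x+k^2x^2 .
\end{gather*}
As $\log r\to-\infty$ we have $\beta\to-1$ and $h\to0$. By variation of constants from $-\infty$, $h$ has the sign of $D_k$ as long as $D_k$ does not vanish.

For $k=7/2$, $D_k$ is positive on $[0,0.46]$. If $x$ reached $0.46$ while $\nu\le1$, then at that point $3x+y>1.38+0.639>2$, which is a contradiction. Thus $\nu$ reaches $1$, and $x_1<0.46$.

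For $k=2$, $D_k$ is negative on $[0,1]$. So $2-3x_1=y_1<3x_1-2x_1^2$, which gives $x_1>(3-\sqrt5)/2>0.38$.

Finally, $Z_*^2=36(1-x_1)=12(1+y_1)$, so $1-P_-(Z_*)^2$ equals \eqref{xstar}. We have $19.44<Z_*^2<22.32$. The function $Z^2=(1+3P^2)^2/P^2$ is decreasing for $P^2<1/3$. It equals $19.22$ at $P^2=0.08$ and exceeds $23$ at $P^2=0.06$. This gives the bounds on $x_*$.
\end{proof}

\section{The upper bound}

We define a barrier $Y:[0,1)\to\R$. On $[0,x_1]$ its graph is the orbit of the stiff core. On $[x_1,1)$ it is the level curve $Z=Z_*$, that is,
\[
Y(x)=Z_*\sqrt{1-x}-3(1-x)-1 .
\]
Write $Y_x=dY/dx$ and $\bar\nu(x)=\frac{x+Y(x)}{2(1-x)}$. By \eqref{stiff}, \eqref{Z} and Lemma \ref{core},
\begin{align}
Y_x&=2(1-\bar\nu)\frac{Y}{Y-x}\ge2(1-\bar\nu)\ge0&&\text{on }(0,x_1],\label{Y1}\\
Y_x&=1-\bar\nu\le0,\qquad \bar\nu=\frac{Z_*}{2\sqrt{1-x}}-2&&\text{on }[x_1,1).\label{Y2}
\end{align}
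In particular $Y\in C^1(0,1)$, and $Y(x_*)=0$.

\begin{proposition}\label{barrier}
If \eqref{EC} holds, then $y\le Y(x)$ at every radius.
\end{proposition}

\begin{proof}
Since $\rho\ge0$ and $r'>0$, we have $0\le x<1$. Let $h=y-Y(x)$. As $h\to0$ at the centre, it suffices to show that $\dot h\le0$ wherever $h>0$.

At such a point $x>0$. Otherwise $\rho$, and hence $p$, would vanish on the whole ball, and $h$ would be zero. Also $\nu>\bar\nu(x)$. By \eqref{EC},
\[
q\ge\max\{0,2y\},\qquad 2r^2p_T\le q .
\]
Therefore \eqref{bondi} gives
\[
\dot h\le q\,(1-\bar\nu-Y_x)+Y_x\,(x+y).
\]
If $x\le x_1$, the coefficient of $q$ is nonpositive by \eqref{Y1}. Using $q\ge2y$ and then \eqref{Y1} again,
\[
\dot h\le 2y(1-\bar\nu)-Y_x\,(y-x)=h\,\big(2(1-\bar\nu)-Y_x\big)\le0 .
\]
If $x\ge x_1$, the coefficient of $q$ vanishes by \eqref{Y2}. Moreover $x+y>2(1-x)\bar\nu>0$, so $\dot h\le Y_x\,(x+y)\le0$.
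\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $x_*>8/9$, we have $\bar\nu(x_*)>4$. By \eqref{Y2}, $Y(x)\le-3(x-x_*)$ for $x\ge x_*$. Now Proposition \ref{barrier} gives \eqref{pointwise}.

For \eqref{global}, put $k=\sqrt\eta$, $R=R_\eta$ and $X=2M/R$. Since $dm/dr=r^2\rho/2\ge0$,
\[
\int_R^{(1+k)R}r^2\rho\,dr\le 2k^2M .
\]
So there is $r\in[R,(1+k)R]$ with $r^2|p|\le r^2\rho\le kX$. At this radius
\[
\frac{2m}r\ge\frac{1-k^2}{1+k}\,X=(1-k)X,
\]
and \eqref{pointwise} yields $(1-k)X\le x_*+kX/3$.
\end{proof}

\begin{remark}
Only \eqref{EC} has been used. These inequalities also hold for perfect fluids with $|p|\le\rho$, for collisionless matter, and for maps into any Riemannian manifold with $V\ge0$. They are preserved under sums, so Theorem \ref{upper} holds for all mixtures of these kinds of matter.
\end{remark}

\section{The limit problem}

Let $\omega_1,\omega_2,c,\gamma>0$ and $\kappa\ge0$ be constants, to be chosen below. Given $\ell$, we define $\e$ by $\e^4\ell(\ell+1)=c$, and we put
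\[
\delta=\e^3,\qquad m_0=\e^{-3},\qquad \sigma=\e^2,\qquad
\lambda=\gamma\e^{-8},\qquad \lambda_0=\kappa\e^{-4}.
\]
Let $\Theta_\ell:S^2\to\R^{2\ell+1}$ be the vector formed by an orthonormal basis of real spherical harmonics of degree $\ell$, multiplied by a constant so that $|\Theta_\ell|=1$. By the addition theorem, $\langle d\Theta_\ell,d\Theta_\ell\rangle=\frac12\ell(\ell+1)g_{S^2}$. As in \cite{ell}, the ansatz
\begin{equation}\label{ansatz}
\Phi_1=\sigma\,u_1(s)\,e^{i\omega_1t/\sigma},\qquad
\Phi_2=\sigma\,u_2(s)\,e^{i\omega_2t/\sigma}\,\Theta_\ell ,
\end{equation}
with $u_j$ real, has a static, diagonal and spherically symmetric stress tensor.

Set $U(u)=u^2(1-u^2)^2$ and $f=\frac12\,dU/du$. The coefficients in \eqref{coef} are
\begin{equation}\label{aeps}
\begin{aligned}
a_1&=\omega_1^2u_1^2+\omega_2^2u_2^2,\qquad a_2=\e^4(u_1'^2+u_2'^2),\qquad a_3=c\,u_2^2,\\
a_4&=\e^{-2}\big(U(u_1)+U(u_2)\big)+\gamma u_1^2u_2^2-\kappa u_1^2 .
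\end{aligned}
\end{equation}
The field equations become
\begin{equation}\label{field}
\delta^2\Delta u_j=f(u_j)+\e^2\big(\gamma u_{3-j}^2-K_j\big)u_j,\qquad j=1,2,
\end{equation}
where
\begin{gather*}
\Delta u=u''+b\,u',\qquad b=\mu'+\frac{2r'}r,\\
K_1=\omega_1^2e^{-2\mu}+\kappa,\qquad K_2=\omega_2^2e^{-2\mu}-\frac c{r^2}.
\end{gather*}

Given $\bs=(s_1,s_2,s_3)$ with $0<s_1<s_2<s_3$, we look for $u_j$ close to
\[
u_1^0=\mathbf 1_{(0,s_2)},\qquad u_2^0=\mathbf 1_{(s_1,s_3)} .
\]
Let $a_k^0$ be given by \eqref{aeps} with $u_j=u_j^0$, except that $a_2^0=0$. We denote by $(r_\bs,\mu_\bs)$ the corresponding regular solution. Its radial pressure is
\[
p=K_1u_1^0+K_2u_2^0-\gamma u_1^0u_2^0 .
\]
A direct calculation shows that \eqref{cons} holds away from the points $s_i$. The jumps of $p$ at these points are, up to sign, the components of
\begin{equation}\label{F}
F(\bs)=\big(K_2(s_1)-\gamma,\ K_1(s_2)-\gamma,\ K_2(s_3)\big),
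\end{equation}
where the $K_j$ are computed from $(r_\bs,\mu_\bs)$. The \emph{limit problem} is the equation $F(\bs)=0$. By \eqref{constraint}, its solutions also satisfy \eqref{E3}.

On $[0,s_1]$, the pair $(r_\bs,\mu_\bs)$ is the regular solution with $a_1=\omega_1^2$, $a_2=a_3=0$ and $a_4=-\kappa$. We call it the $(\omega_1,\kappa)$-core. By \eqref{E2}, it has $\mu'>0$ for $s>0$.

\begin{proposition}\label{limit}
Let $\omega_1>0$ and $\kappa\ge0$. Suppose that the $(\omega_1,\kappa)$-core satisfies $r'>0$ on $[0,s_1^0]$ and $r\mu'<r'$ at $s_1^0>0$. Then $Z_1:=Z(s_1^0)>\sqrt{12}$. Moreover, for every $\tau>0$ there are $c,\gamma,\omega_2>0$ and $s_3^0>s_2^0>s_1^0$ such that, with $\bs^0=(s_1^0,s_2^0,s_3^0)$:
\begin{enumerate}
\item $r_{\bs^0}'>0$ on $[0,s_3^0]$, and $|r'_{\bs^0}(s_3^0)-P_-(Z_1)|<\tau$;
\item $F$ is smooth near $\bs^0$, $F(\bs^0)=0$, and $DF(\bs^0)$ is invertible;
\item $p>0$ immediately to the left of $s_3^0$.
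\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=r'$, $Q=r\mu'=Z/2-2P$ and $P_1=P(s_1^0)$. At $s_1^0$ we have
\[
Z_1P_1-3P_1^2-1=y=r^2K_1>0 .
\]
Thus $Z_1>\sqrt{12}$, and $P_1$ lies between the two roots of this polynomial.

\emph{Step 1: the case $s_2=s_1$.} Given $c$, choose $\omega_2$ so that $K_2(s_1^0)=K_1(s_1^0)$. Continue the core beyond $s_1^0$ with $(u_1,u_2)=(0,1)$. The pressure is continuous at $s_1^0$, so \eqref{E3} remains valid. In this region $y=r^2K_2$, $r^2E_0=y+c$ and $r^2\rho=y+2c$. Hence \eqref{E1}--\eqref{E3} give
\[
rP'=\tfrac12(1-P^2-y)-c,\qquad rZ'=2Q(P-Q),\qquad y=ZP-3P^2-1 .
\]
For large $c$, $P$ is decreasing and we can use it as the independent variable. As long as $P\in I:=[P_-(Z_1)/2,P_1]$ and $|Z-Z_1|\le1$,
\[
\frac{dZ}{dP}=O(1/c),\qquad \frac{d\log r}{dP}=O(1/c).
\]
So the solution exists for all $P\in I$, and $y\to Z_1P-3P^2-1$ in $C^1(I)$ as $c\to\infty$. It follows that $K_2=y/r^2$ has a first zero beyond $s_1^0$. At that zero $K_2'<0$ and $P=P_-(Z_1)+o(1)$. Furthermore, since $P>Q$ at $s_1^0$,
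\[
K_2'(s_1^0)=\frac2{r^3}\big(c\,(P-Q)-yQ\big)>0
\]
for large $c$. We fix a value of $c$ with these properties, for which the above $o(1)$ is less than $\tau/2$ in absolute value.

\emph{Step 2: a small overlap.} Take $\gamma$ slightly smaller than $K_1(s_1^0)$, and choose $\omega_2$ so that $K_2(s_1^0)=\gamma$. Continue the core with $(u_1,u_2)=(1,1)$. Since $\mu'(s_1^0)>0$, we have $K_1'(s_1^0)<0$. Hence there is $s_2^0>s_1^0$ with $K_1(s_2^0)=\gamma$ and $K_1'(s_2^0)<0$, and $s_2^0\to s_1^0$ as $\gamma\uparrow K_1(s_1^0)$.

Beyond $s_2^0$, continue with $(u_1,u_2)=(0,1)$. By continuous dependence, the simple zero of Step 1 persists at a point $s_3^0>s_2^0$, and $K_2'(s_1^0)$ remains positive. This gives (1), (3) and $F(\bs^0)=0$.

Finally, $F$ is obtained by composing flows of smooth autonomous equations, so it is smooth. Its $i$-th component depends only on $s_1,\dots,s_i$. Thus $DF(\bs^0)$ is triangular, with nonzero diagonal entries $K_2'(s_1^0)$, $K_1'(s_2^0)$, $K_2'(s_3^0)$.
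\end{proof}

\section{The auxiliary equation}

From now on we fix the constants given by Proposition \ref{limit}, with $\tau<1/3$. Then $0<r'_{\bs^0}(s_3^0)<1$, and $\mu'_{\bs^0}(s_3^0)>0$ by \eqref{E3}. We choose a small closed ball $\cB$ centred at $\bs^0$, and a number $d>0$, such that for all $\bs\in\cB$:
\begin{itemize}
\item $s_1$, $s_2-s_1$ and $s_3-s_2$ are larger than $4d$;
\item $r_\bs'>0$ on $[0,s_3]$, $r_\bs'(s_3)<1$ and $\mu_\bs'(s_3)>0$;
\item the following inequality holds:
\begin{equation}\label{newton}
\big|\bs-\bs^0-DF(\bs^0)^{-1}F(\bs)\big|\le\tfrac12|\bs-\bs^0| .
\end{equation}
\end{itemize}
For $s\ge s_3$ the quantities $r(1-r'^2)$ and $r^2e^\mu\mu'$ of the limit solution are positive constants. So $(r_\bs,\mu_\bs)$ exists on $[0,\infty)$.

The profile of the layers is
\[
w(\zeta)=(1+e^{2\zeta})^{-1/2},\qquad w'=-w(1-w^2),\qquad w''=f(w).
\]
It converges exponentially to $1$ at $-\infty$ and to $0$ at $+\infty$. Note that $f'(1)=4$ and $f'(0)=1$. Let $\chi\in C_c^\infty((-2d,2d);[0,1])$ be even and equal to $1$ on $[-d,d]$. Our approximate solution is
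\begin{gather*}
z_1(s)=W(s-s_2),\qquad z_2(s)=W(s_1-s)\,W(s-s_3),\\
W(s)=\chi(s)\,w(s/\delta)+(1-\chi(s))\mathbf 1_{\{s<0\}} .
\end{gather*}
The layers of $z_j$ are located at the points of $S_j$, where $S_1=\{s_2\}$ and $S_2=\{s_1,s_3\}$. Within distance $d$ of $s_i\in S_j$ we have $z_j=w(\zeta_i)$, with
\[
\zeta_1=\frac{s_1-s}\delta,\qquad \zeta_2=\frac{s-s_2}\delta,\qquad \zeta_3=\frac{s-s_3}\delta .
\]

We write $u_j=z_j+\xi_j$ and use the weights and norms
\[
\varpi_1=e^{-s},\qquad \varpi_2=s^2e^{-s},\qquad \|h\|_j=\sup_{s>0}|h|/\varpi_j .
\]
Given $\Lambda\ge1$, let $\cK$ be the set of all $(\xi_1,\xi_2,\bs)\in H^1(0,\infty)^2\times\cB$ such that
\begin{equation}\label{K}
\|\xi_j\|_j\le\Lambda\e^2,\qquad \delta|\xi_j'|\le\Lambda\e^2e^{-s/2}\ \text{ a.e.},\qquad j=1,2 .
\end{equation}
This set is closed, bounded and convex. We always assume that $\Lambda^2\e\le1$. Under this assumption, the constants and error terms below are uniform on $\cK$ and independent of $\Lambda$ and $\e$, unless we say that $\e$ is fixed.

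To each element of $\cK$ we associate the regular solution $(r,\mu)$ with the coefficients \eqref{aeps}. We first show that it is close to the limit metric.

\begin{lemma}\label{met}
For small $\e$, the solution $(r,\mu)$ exists on $[0,\infty)$ and satisfies
\begin{equation}\label{metbounds}
C^{-1}\le r'\le C,\qquad |\mu|+|\mu'|\le C .
\end{equation}
The functions $m$ and $\mu$ have finite limits at infinity. As $\e\to0$, $(r-r_\bs,\mu-\mu_\bs)\to0$ in $C^1$ on compact intervals, and
\begin{equation}\label{tail}
\sup_{s\ge s_3}|m(s)-m(s_3)|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_ie^{-|s-s_i|/\delta}\,\mathbf 1_{\{|s-s_i|<2d\}}$. Then
\[
|u_j-u_j^0|+\delta|u_j'|\le C\,\Gamma+C\Lambda\e^2e^{-s/2}.
\]
Since $U$ vanishes to second order at $0$ and $1$, and $\e^4=\e^{-2}\delta^2$, it follows that
\begin{equation}\label{adiff}
\sum_k|a_k-a_k^0|\le C\e^{-2}\,\Gamma+C\e\,e^{-s/2}.
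\end{equation}
The right-hand side has $L^1$ norm $O(\e^{-2}\delta+\e)=O(\e)$. Near $0$ the coefficients are uniformly bounded, and $a_3=c\,\xi_2^2\le Cs^4$. Lemma \ref{ivp} and the compactness of $\cB$ give the convergence on compact intervals. In particular \eqref{metbounds} holds on $[0,S]$, where $S=2d+\max_\cB s_3$.

On $[S,\infty)$ all the $a_k$ are $O(\e e^{-s/2})$, by \eqref{adiff}. Suppose that $r'(S)/2\le r'\le2$ and $|\mu|\le C_1$ on $[S,S']$, where $C_1$ is a large fixed constant. Then
\[
(2m)'=r^2r'\rho\qquad\text{and}\qquad (r^2e^\mu\mu')'=r^2e^\mu(2E_0-V)
\]
have $L^1(S,S')$ norm $O(\e)$, uniformly in $S'$. So $m$ and $r^2e^\mu\mu'$ stay within $O(\e)$ of their positive values at $S$. For small $\e$ this gives
\[
r'(S)^2-O(\e)\le r'^2<1,\qquad 0<(e^\mu)'\le C r^{-2},
\]
with $C$ independent of $C_1$. These estimates improve the assumed bounds, so they hold on $[S,\infty)$. The remaining assertions follow.
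\end{proof}

By \eqref{metbounds},
\begin{equation}\label{b}
C^{-1}s\le r\le Cs,\qquad -C\le b\le C+C/s .
\end{equation}
Put $\ell_1=0$ and $\ell_2=\ell$, and recall that $\delta^2\ell(\ell+1)=\e^2c$. Define
\[
L_j\xi=-\delta^2\Delta\xi+\Big(f'(z_j)+\frac{\delta^2\ell_j(\ell_j+1)}{r^2}\Big)\xi .
\]
Each layer gives $L_j$ an approximate zero mode. The next lemma shows that a Dirichlet condition at the layer removes it.

\begin{lemma}\label{lin}
Let $\e$ be small, and let $h\in C(0,\infty)$ with $\|h\|_j<\infty$. There is a unique continuous function $\xi$ with $\|\xi\|_j<\infty$ such that
\[
L_j\xi=h\ \text{ in }(0,\infty)\setminus S_j,\qquad \xi=0\ \text{ on }S_j .
\]
It is of class $C^2$ up to each point of $S_j$ from either side, and
\[
\|\xi\|_j+\sup_{s\notin S_j} e^{s/2}\,\delta|\xi'|\le C\|h\|_j .
\]
\end{lemma}

\begin{proof}
We construct a positive supersolution. Choose a nonnegative $\phi\in C_c^\infty(\R)$ with $f'(w)+\phi\ge1/2$. For $\pm\zeta\ge0$ set
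\[
\psi(\zeta)=|w'(\zeta)|\int_0^\zeta\frac1{w'(\alpha)^2}\Big(\int_\alpha^{\pm\infty}\phi\,|w'|\Big)\,d\alpha .
\]
Then $\psi\ge0$, and $-\psi''+f'(w)\psi=\phi$ for $\zeta\ne0$. Near $+\infty$ and near $-\infty$, $\psi$ is a multiple of $w'$. Let
\[
\Psi=1+\sum_{s_i\in S_j}\chi(s-s_i)\,\psi(\zeta_i).
\]
Within distance $d$ of $S_j$ we have $-\delta^2\Psi''+f'(z_j)\Psi\ge1/2$, except at the points of $S_j$ themselves. Elsewhere $f'(z_j)\ge1-o(1)$, and $\Psi-1$ is exponentially small together with its derivatives. Also $1\le\Psi\le C$, while $\delta^2\Psi'=O(\delta)$ is supported away from the origin. Hence $L_j\Psi\ge1/4$ outside $S_j$.

By \eqref{b}, $\Delta\varpi_1\le C\varpi_1$ and $|\Delta\varpi_2|\le C(1+s^{-2})\varpi_2$. Since $\ell$ is large, in both cases
\[
-\Delta\varpi_j+\ell_j(\ell_j+1)r^{-2}\varpi_j\ge-C\varpi_j .
\]
Therefore we also have $L_j(\varpi_j\Psi)\ge\varpi_j/4$ outside $S_j$.

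Consequently the maximum principle holds on every compact interval of $(0,\infty)$ whose interior avoids $S_j$. On such an interval the equation $L_j\xi=h$ with zero boundary values has a solution, and $|\xi|\le4\|h\|_j\varpi_j\Psi$. Exhausting the components of $(0,\infty)\setminus S_j$ gives existence and the bound for $\|\xi\|_j$.

The equation now gives $\delta^2|\Delta\xi|\le C\|h\|_je^{-s/2}$. As $(r^2e^\mu\xi')'=r^2e^\mu\Delta\xi$, the function $r^2e^\mu\xi'$ has a limit at $0$. This limit is zero, because $\xi$ is bounded. Integrating from the origin, we get
\[
\delta^2|\xi'|\le C\|h\|_j\,s\qquad\text{for }s\le\delta .
\]
For $s\ge\delta$ we have $\delta|b|\le C$, and the bound for $\xi'$ follows by interpolation on intervals of length $\delta$ that do not cross $S_j$.

For uniqueness, suppose that $h=0$, $\|\xi\|_j<\infty$ and $\xi>0$ somewhere. The quotient $\xi/\Psi$ vanishes on $S_j$ and at infinity. If $j=2$, it also vanishes at $0$. If $j=1$, then $r^2e^\mu\xi'\to0$ as above, and $\xi$ is continuous up to $0$. Near $0$ we have $\Psi=1$ and $\delta^2\Delta\xi=4\xi$, so $\xi$ is increasing there if $\xi(0)>0$. In all cases $\xi/\Psi$ has a positive maximum in $(0,\infty)\setminus S_j$. This contradicts $L_j\Psi>0$.
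\end{proof}

Let $k_1=K_1$ and $k_2=\omega_2^2e^{-2\mu}$. Equation \eqref{field} is equivalent to $L_j\xi_j=h_j$, where
\begin{align*}
h_j={}&\big[\delta^2\Delta z_j-f(z_j)\big]+\e^2\big(K_j-\gamma u_{3-j}^2\big)z_j\\
&+\e^2\big(k_j-\gamma u_{3-j}^2\big)\xi_j-\big[f(u_j)-f(z_j)-f'(z_j)\xi_j\big].
\end{align*}
For $(\xi_1,\xi_2,\bs)\in\cK$, let $\tilde\xi_j$ be the solution given by Lemma \ref{lin} with $h=h_j$. The \emph{auxiliary equation} is $\tilde\xi_j=\xi_j$ for $j=1,2$. It implies that \eqref{field} holds outside $S_j$.

\begin{proposition}\label{aux}
We have
\begin{equation}\label{hj}
\big\|h_j-\e^2(K_j-\gamma z_{3-j}^2)z_j\big\|_j\le C\e^3 .
\end{equation}
Moreover, $\Lambda$ can be fixed so that $\tilde\xi_1,\tilde\xi_2$ satisfy \eqref{K} for all small $\e$.
\end{proposition}

\begin{proof}
The first bracket in $h_j$ is supported within distance $2d$ of $S_j$. It equals $\delta^2bz_j'$ up to exponentially small terms, so it is $O(\delta)=O(\e^3)$.

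On the support of $z_j$, both $|K_j|$ and $1/\varpi_j$ are bounded. Replacing $u_{3-j}$ by $z_{3-j}$ in the second term produces an error $O(\Lambda\e^4)\varpi_j$. The third term is $O(\Lambda\e^4)\varpi_j$, because $k_j$ is bounded, and the last one is $O(\Lambda^2\e^4)\varpi_j$. Since $\Lambda^2\e\le1$, this proves \eqref{hj}.

It follows that $\|h_j\|_j\le C\e^2$, with $C$ independent of $\Lambda$. Lemma \ref{lin} then gives \eqref{K} for $\tilde\xi_j$, with a constant independent of $\Lambda$ in place of $\Lambda$. We take $\Lambda$ larger than this constant.
\end{proof}

\section{The reduced equation}

It remains to remove the jumps of $\tilde\xi_j'$. For $s_i\in S_j$ define
\[
J_i=2|w'(0)|\,\e\,\big(\tilde\xi_j'(s_i^+)-\tilde\xi_j'(s_i^-)\big).
\]
The \emph{reduced equation} is $J=(J_1,J_2,J_3)=0$. To leading order it is the limit problem.

\begin{lemma}\label{jump}
As $\e\to0$, $J=F(\bs)+o(1)$ uniformly on $\cK$.
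\end{lemma}

\begin{proof}
We multiply $L_j\tilde\xi_j=h_j$ by
\[
\vartheta(s)=\delta^{-1}\chi(s-s_i)\,|w'(\zeta_i)|
\]
and integrate by parts on both sides of $s_i$. This gives
\begin{align*}
\int\vartheta h_j\,ds={}&\delta\,|w'(0)|\,\big(\tilde\xi_j'(s_i^+)-\tilde\xi_j'(s_i^-)\big)
+\int\big(-\delta^2\vartheta''+f'(z_j)\vartheta\big)\tilde\xi_j\,ds\\
&+\int\vartheta\Big(-\delta^2b\,\tilde\xi_j'+\frac{\delta^2\ell_j(\ell_j+1)}{r^2}\,\tilde\xi_j\Big)ds .
\end{align*}
The first term on the right is $\e^2J_i/2$. The second is exponentially small, because $w'''=f'(w)w'$. The third is $O(\e^4)$, by Proposition \ref{aux} and $\int\vartheta\le1$.

On the support of $\vartheta$ the function $z_{3-j}$ is constant. It equals $1$ for $i=1,2$ and $0$ for $i=3$. Moreover, the nonnegative function $\vartheta z_j$ concentrates at $s_i$, and its integral tends to $\int_\R|w'|w=1/2$. By \eqref{hj} and Lemma \ref{met},
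\[
\int\vartheta h_j\,ds=\frac{\e^2}2\big(K_j(s_i)-\gamma z_{3-j}(s_i)^2+o(1)\big)
=\frac{\e^2}2\big(F_i(\bs)+o(1)\big).\qedhere
\]
\end{proof}

We now solve the auxiliary and the reduced equations together.

\begin{proposition}\label{exist}
For every large $\ell$, the system \eqref{EKG}, \eqref{pot} has a boson star of the form \eqref{ansatz}, with $u_j=z_j+\xi_j$ and $(\xi_1,\xi_2,\bs)\in\cK$. Moreover $\bs\to\bs^0$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
Define
\[
\mathcal T(\xi_1,\xi_2,\bs)=\big(\tilde\xi_1,\ \tilde\xi_2,\ \bs-DF(\bs^0)^{-1}J\big).
\]
By Proposition \ref{aux}, Lemma \ref{jump} and \eqref{newton}, $\mathcal T$ maps $\cK$ into itself when $\e$ is small.

Fix such an $\e$. Outside $S_j$ the functions $\tilde\xi_j''$ are bounded on compact subsets of $(0,\infty)$, uniformly on $\cK$. So from any sequence in $\cK$ we can extract a subsequence along which $\bs$ converges and $\tilde\xi_j$ converges in $C^1_{\rm loc}$ away from the limiting layers. The one-sided derivatives at the layers converge too. By \eqref{K} and dominated convergence, $\tilde\xi_j$ also converges in $H^1(0,\infty)$. Hence $\mathcal T(\cK)$ is relatively compact.

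If the original sequence converges in $\cK$, then the coefficients \eqref{aeps} converge in $L^1$. By Lemma \ref{ivp}, the metrics converge in $C^1_{\rm loc}$, so the $h_j$ converge locally uniformly. The uniqueness in Lemma \ref{lin} then identifies the limit of $\tilde\xi_j$. Thus $\mathcal T$ is continuous, and Schauder's theorem gives a fixed point.

At a fixed point $\tilde\xi_j=\xi_j$ and $J=0$. So $u_j$ is of class $C^1$, and hence it solves \eqref{field} on all of $(0,\infty)$. The equations show that $u_j$, $r$ and $\mu$ are smooth there. Then \eqref{cons} holds. Since $p$ is bounded near $0$, \eqref{constraint} gives \eqref{E3}. Thus \eqref{EKG} holds for $s>0$.

To treat the centre we use the isotropic radius
\[
\bar r=s\exp\int_0^s\Big(\frac1{r(\alpha)}-\frac1\alpha\Big)d\alpha .
\]
In the corresponding Cartesian coordinates $X$, the spatial metric is $\varphi^4|dX|^2$ with $\varphi^2=r/\bar r$. The vector $\mathcal U=(\varphi,\mu,\Phi|_{t=0})$ is Lipschitz near $X=0$, because $r'=1+O(s^2)$ and $\mu'$, $u_j'$, $u_2/r$ are bounded. Equation \eqref{E1} reads $-4\Delta_X\varphi=\varphi^5\rho$. Together with \eqref{E2} and the field equations, it forms a system
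\[
\Delta_X\mathcal U=\mathcal F(\mathcal U,\nabla\mathcal U),\qquad X\ne0,
\]
with $\mathcal F$ smooth. As $\mathcal U$ is Lipschitz, the system holds weakly across $X=0$, and elliptic regularity shows that $\mathcal U$ is smooth.

The conditions at infinity follow from Lemma \ref{met}, and the exponential decay of $\Phi$ follows from \eqref{K}. Finally, $F(\bs)=o(1)$ by Lemma \ref{jump}, so $\bs\to\bs^0$ by \eqref{newton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose a core and a point $s_1^0$ that satisfy the hypotheses of Proposition \ref{limit} and
\begin{equation}\label{choice}
1-P_-(Z_1)^2>\bar x .
\end{equation}

If $\bar x<x_*$, we take $\omega_1=1$ and $\kappa=0$, which gives the stiff core and $\lambda_0=0$. We place $s_1^0$ slightly before the first point where $\nu=1$. Then $Z_1$ is close to $Z_*$, and \eqref{choice} follows from Lemma \ref{core}.

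For general $\bar x<1$ we take $\kappa=3$. The $(0,3)$-core is anti-de Sitter space, with $r=\sinh s$ and $e^\mu=\cosh s$. It satisfies
\[
r\mu'=\frac{\sinh^2s}{\cosh s}<\cosh s=r',\qquad Z\ge4\cosh s .
\]
Since $P_-(Z)\to0$ as $Z\to\infty$, we can fix $s_1^0$ so large that \eqref{choice} holds. By Lemma \ref{ivp}, the required strict inequalities persist for the $(\omega_1,3)$-core with $\omega_1>0$ small. Note that $\lambda_0/m_0^2=\kappa\e^2<1$ for large $\ell$.

In both cases we apply Proposition \ref{limit} with $\tau$ so small that
\[
x^0:=1-r'_{\bs^0}(s_3^0)^2>\bar x .
\]
Then we consider the boson stars of Proposition \ref{exist}. By Lemmas \ref{ivp} and \ref{met}, their metrics converge to $(r_{\bs^0},\mu_{\bs^0})$ in $C^1_{\rm loc}$ as $\ell\to\infty$.

By Proposition \ref{limit}(3), there is a point slightly to the left of $s_3^0$ at which the limit solution has $p>0$ and $2m/r>\bar x$. By \eqref{E3}, both $p$ and $2m/r$ are continuous functions of $(r,r',\mu')$. So these inequalities hold for large $\ell$, which proves (1).

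By \eqref{tail}, $2M\to x^0\,r_{\bs^0}(s_3^0)>0$ and $\sup_{s\ge s_3}|m-M|\to0$. Hence, for each fixed $\eta$, we have $R_\eta\le r(s_3)$ when $\ell$ is large. Therefore $\liminf 2M/R_\eta\ge x^0$, which proves (2).
\end{proof}

\begin{remark}
The construction uses a large number of fields, and we do not know the least $N$ for which Buchdahl's bound fails with $V\ge0$. We make no claim about stability. The supremum of the compactness over dynamically stable boson stars may well be smaller than $x_*$.
\end{remark}

\end{document}
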